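\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\F{\mathbb{F}}
\def\c{\mathcal{C}}
\def\k{\mathcal{K}}
\def\nd#1{\mathsf{#1}}

\begin{document}
\title{Optimal Secure Network Coding Requires Long Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multicast network with min-cut $n$ can deliver $n-\mu$ packets in perfect secrecy against an adversary who taps any $\mu$ links. The general constructions attaining this rate use alphabets of size exponential in $\mu$. Such alphabets were known to be needed only when the network code is outside the designer's control. This paper shows that superpolynomial alphabets are needed even when the operation of every node may be chosen freely. For all $n>\mu\geq3$ we give a network with at most $n\mu^3$ links on which every code of rate $n-\mu$, linear or not, has alphabet size $2^{\Omega(\mu^{1/6})}$. If the code is linear over $\F_2$, which covers all linear codes over fields of characteristic two, its packets must have at least $(\mu-2)/4$ bits. The universal scheme based on rank-metric codes uses $n$ bits on the same network, so for $n=O(\mu)$ it is optimal among these codes up to a constant factor. We also obtain a superpolynomial lower bound on the alphabet size of linear network error-correcting codes that meet the Singleton bound.
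\end{abstract}

\section{Introduction}\label{sect:intro}
In the wiretap network model of Cai and Yeung \cite{Cai2011}, a source multicasts a message over a network with link set $E$ and min-cut $n$, while an adversary reads any $\mu<n$ links. At most $n-\mu$ symbols can be sent in perfect secrecy. We call a code that sends this many \textit{optimal}. Cai and Yeung constructed optimal linear codes over fields of size about $\binom{|E|}{\mu}$, that is, with packets of $O(\mu\log|E|)$ bits.

Much later work has tried to shorten these packets. Feldman et al.\ \cite{Feldman2004} showed that much smaller fields suffice if part of the rate is given up. El Rouayheb, Soljanin and Sprintson \cite{ElRouayheb2012} designed the network code jointly with the source encoder, and Guang and Yeung \cite{Guang2018} reduced the number of wiretap sets that need attention. For optimal codes, the resulting general bounds remain exponential in $\mu$.

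Silva and Kschischang \cite{Silva2011} took a different route. They applied the \textit{nested coset coding scheme} to maximum rank distance codes \cite{Gabidulin1985} over $\F_{q^m}$. Their scheme is \textit{universal}: it is secure over every $\F_q$-linear network code. It needs packet length $m\geq n$, and they proved that so does every optimal universal scheme. Kurihara, Matsumoto and Uyematsu \cite{KMU2015} argued that practical packets may be shorter than this. They introduced the relative generalized rank weight, which describes the security and the error correction capability of such schemes for every $m$. The codes relevant for $m<n$ remain under active study \cite{MPM2018,GN2026,Giannoni2026}.

\subsection{Aims and Motivations}
The aim of this paper is to decide whether long packets are a cost of universality or a cost of secrecy itself.

There is a good reason to hope for the former. Multicast without secrecy needs only $O(\log|E|)$ bits per packet \cite{Jaggi2005}. Secrecy over $n$ parallel links \cite{Ozarow1984} needs only $O(\log n)$ bits, by Reed--Solomon codes. A designer who controls every node might therefore expect to achieve both with $O(\log|E|)$ bits. The converse in \cite{Silva2011} does not rule this out, because it lets the adversary read arbitrary linear combinations of the packets. A network of polynomial size offers very few combinations, and the designer selects them.

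The same question arises for error correction. A code correcting errors on any $t$ links carries at most $n-2t$ symbols, and linear codes attain this Singleton bound over large fields \cite{Yeung2006}. The general field size guarantees are exponential in $t$ \cite{Yeung2006,Yang2011}.

\subsection{Contributions}
We show that the hope is false. Theorem~\ref{thm:secrecy} gives, for all $n>\mu\geq3$, a network with at most $n\mu^3$ links such that:
\begin{enumerate}
\item every optimal secure code needs packets of $\Omega(\mu^{1/6})$ bits;
\item every optimal secure code that is linear over $\F_p$ needs packets of at least $(\mu-2)/(4(p-1))$ symbols of $\F_p$.
\end{enumerate}
The first bound holds for arbitrary alphabets and arbitrary node operations, so it covers vector codes, block codes and nonlinear codes. Taking $n=2\mu$, it shows that no polynomial in the size of the network bounds the alphabet size of optimal secure network coding. The second bound is tight up to a constant factor for $p=2$ and $n=O(\mu)$.

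Theorem~\ref{thm:errors} gives a network of polynomial size on which every linear code meeting the Singleton bound needs packets of $\Omega(t^{1/12})$ bits, and of $\Omega(\sqrt t)$ bits in characteristic two.

We do not claim that the exponents $1/6$, $1/12$ and $1/2$ are optimal. The constant in the first bound is very small, so that bound is of asymptotic interest only.

\begin{table*}
\centering
\caption{Lower bounds on the packet length of optimal secure network codes with min-cut $n$ and $\mu$ tapped links.}
\label{tbl:comparison}
\begin{tabular}{|c||c|c|c|}
\hline
& Operations inside the network & Codes covered & Packet length\\
\hline\hline
\cite{Silva2011} & Every $\F_q$-linear network code must be tolerated & Universal schemes & At least $n$ symbols of $\F_q$\\
\hline
Theorem~\ref{thm:secrecy}, 1) & Chosen by the designer & All codes & $\Omega(\mu^{1/6})$ bits\\
\hline
Theorem~\ref{thm:secrecy}, 2) & Chosen by the designer & $\F_2$-linear codes & At least $(\mu-2)/4$ bits\\
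\hline
\end{tabular}
\end{table*}

\subsection{Difference Between These Bounds and Earlier Ones}
Table~\ref{tbl:comparison} compares our bounds with \cite{Silva2011}. The other close result is that of Feldman et al.\ \cite{Feldman2004}. They showed that a large field can be unavoidable when a \textit{prescribed} linear network code is to be made secure by a linear transformation at the source. Very large alphabets can also be forced by non-multicast demands \cite{Lehman2005}. For single-source multicast with a freely chosen network code, we know of no earlier superpolynomial lower bound.

Exponential field size bounds are known for maximally recoverable codes \cite{KLR2019} and higher order MDS codes \cite{BDG2024}. In those problems, exact relations among the coefficients are part of the specification. The difficulty in multicast is that a sink can only force a map to be invertible. It cannot force two coefficients to be equal, and the designer is free to avoid any particular relation.

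Our proof shows that over a small alphabet the designer cannot avoid all relations. We encode the node operations in a graph whose degree is large compared with the logarithm of its order. Suitable paths in this graph let the adversary imitate links that compute exact sums and differences. The pigeonhole argument behind the rank-metric Singleton bound \cite{Delsarte1978} then applies. To find the paths we use the standard expander decomposition \cite{KVV2004} and adapt the random walk method that Jiang, Letzter, Methuku and Yepremyan \cite{JLMY2024} developed for rainbow subdivisions of cliques.

\subsection{Organization}
Section~\ref{sect:ternary} defines ternary systems and their transversals, and bounds their alphabet size. Section~\ref{sect:secrecy} applies the bounds to secure network coding, and Section~\ref{sect:errors} to network error correction. Section~\ref{sect:conc} concludes. The construction of the paths is given in the Appendix.

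\section{Ternary Systems and Their Properties}\label{sect:ternary}

\subsection{Notations and Preliminaries}
We write $[r]=\{1,\dots,r\}$, and $\log$ has base $2$. The alphabet $\Sigma$ is a finite set of $Q\geq2$ symbols, one of which is named $0$. In the \textit{linear case}, $\Sigma=\F_p^m$ for a prime $p$, and ``linear'' means $\F_p$-linear. Scalar and vector linear codes over any field of characteristic $p$ fall under this case.

We use two published results.

\begin{lemma}[Olson \cite{Olson1969}]\label{lma:olson}
Every sequence of more than $m(p-1)$ elements of $\F_p^m$ has a nonempty subsequence with sum zero.
\end{lemma}

\begin{lemma}[Sinclair and Jerrum \cite{SJ1989}]\label{lma:mixing}
Let $P$ be a symmetric stochastic matrix on a finite set $U$, with diagonal entries at least $1/2$. Suppose that $\sum_{z\in A,\,z'\notin A}P(z,z')\geq\Phi|A|$ whenever $|A|\leq|U|/2$. Then, for all $z,z'\in U$ and $j\geq1$,
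\[
\bigl|P^j(z,z')-1/|U|\bigr|\leq(1-\Phi^2/2)^j.
\]
\end{lemma}

\subsection{Definitions and the Main Bound}
The first definition describes the node operations that our networks will force.

\begin{definition}[Ternary System]\label{def:ternary}
Let $r\geq3$. A \textit{ternary system} on $[r]$ consists of a map $e_T:\Sigma^T\to\Sigma$ for each three-element set $T\subseteq[r]$, such that $e_T$ is a bijection in each argument when the other two are fixed.
\end{definition}

For $x\in\Sigma^n$ with $n\geq r$, we let $e_T(x)$ denote the value of $e_T$ on the coordinates of $x$ in $T$. The second definition describes the words that encode a single secret message.

\begin{definition}[Transversal]\label{def:transversal}
Let $r\leq\kappa<n$. The \textit{probes} on $\Sigma^n$ are the $n$ coordinate maps and the maps $e_T$. A set of $\kappa$ probes is \textit{independent} if together they map $\Sigma^n$ onto $\Sigma^\kappa$. A \textit{transversal} of dimension $\kappa$ is a set $\k\subseteq\Sigma^n$ of size $Q^\kappa$ on which every independent set of $\kappa$ probes is jointly injective.
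\end{definition}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:main}
Suppose that a ternary system on $[r]$ has a transversal $\k$.
\begin{enumerate}
\item We have $\log(2rQ)>r^{1/6}/81$.
\item If $\Sigma=\F_p^m$, the maps $e_T$ are linear and $\k$ is a subspace, then $m\geq(r-2)/(4(p-1))$.
\end{enumerate}
\end{theorem}

\subsection{From a Transversal to a Coloring}

\begin{definition}[Tied Words]\label{def:tied}
Let $x,x'\in\Sigma^r$ be distinct, and let $D=\{u:x_u\neq x'_u\}$. Call a pair $\{u,v\}\subseteq D$ a \textit{tie} if there is $w\in[r]\setminus D$ with
\[
e_{\{u,v,w\}}(x)=e_{\{u,v,w\}}(x').
\]
The words $x$ and $x'$ are \textit{tied} if the ties form a connected graph on $D$.
\end{definition}

\begin{lemma}\label{lma:coloring}
If a transversal exists, there is a map $\chi:\Sigma^r\to\Sigma$ that takes different values on any two tied words. Under the hypotheses of Theorem~\ref{thm:main}, 2), the map $\chi$ is linear.
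\end{lemma}
\begin{IEEEproof}
The first $\kappa$ coordinates are independent probes, so they map $\k$ bijectively onto $\Sigma^\kappa$. For $x\in\Sigma^r$, let $\hat x$ be the element of $\k$ whose first $\kappa$ coordinates are $(x,0,\dots,0)$. Put $\chi(x)=\hat x_{\kappa+1}$. This map is linear if $\k$ is a subspace.

Let $x$ and $x'$ be tied, and choose a spanning tree of ties on $D$. Take the $|D|-1$ maps $e_{\{u,v,w\}}$ that witness its edges, together with the coordinates in $[\kappa+1]\setminus D$. These $\kappa$ probes are independent. Indeed, to attain prescribed values, first set the coordinates outside $D$, which include every witness $w$. Then set the root of the tree arbitrarily, and solve for the other coordinates one edge at a time, using Definition~\ref{def:ternary}.

If $\chi(x)=\chi(x')$, these probes agree on the distinct elements $\hat x$ and $\hat x'$ of $\k$. This contradicts Definition~\ref{def:transversal}.
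\end{IEEEproof}

\subsection{The Linear Case}
The idea is to join two stars so that each star cancels the center of the other.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, 2)]
Put $h=2m(p-1)$ and suppose, for a contradiction, that $r\geq2h+3$. Write $\chi(x)=\sum_u s_ux_u$, where the $s_u$ are endomorphisms of $\Sigma$. For distinct $u,v\in[r-1]$, there is an automorphism $g_{uv}$ of $\Sigma$ such that, when $x_r=0$,
\[
e_{\{u,v,r\}}(x)=0\iff x_v=g_{uv}x_u.
\]
Note that $g_{vu}=g_{uv}^{-1}$.

Choose uniformly at random distinct $u,v\in[r-1]$ and disjoint $h$-element sets $I,J\subseteq[r-1]\setminus\{u,v\}$. Independently choose a uniform $a\in\Sigma\setminus\{0\}$, and put $b=g_{uv}a$.

Condition on $u$, $a$ and the set $I\cup\{v\}$, and consider the $h+1$ terms $s_wg_{uw}a$ with $w\in I\cup\{v\}$. By Lemma~\ref{lma:olson}, at most $h/2$ of them belong to no zero-sum subsequence. The index $v$ is uniform in $I\cup\{v\}$. So, with probability greater than $1/2$, there is $I'\subseteq I$ with
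\begin{equation}
s_vb+\sum_{w\in I'}s_wg_{uw}a=0.\label{eq:star1}
\end{equation}
The element $b$ is also uniform in $\Sigma\setminus\{0\}$ and independent of $(u,v,I,J)$, and $a=g_{vu}b$. By the same argument, with probability greater than $1/2$ there is $J'\subseteq J$ with
\begin{equation}
s_ua+\sum_{w\in J'}s_wg_{vw}b=0.\label{eq:star2}
\end{equation}
Fix a choice for which both hold. Define $x\in\Sigma^r$ by $x_u=a$, $x_v=b$, $x_w=g_{uw}a$ for $w\in I'$, $x_w=g_{vw}b$ for $w\in J'$, and $x_w=0$ otherwise.

The word $x$ is tied to the zero word. The ties are $\{u,v\}$, the pairs $\{u,w\}$ for $w\in I'$, and the pairs $\{v,w\}$ for $w\in J'$, all with witness $r$. But adding \eqref{eq:star1} and \eqref{eq:star2} gives $\chi(x)=0=\chi(0)$, contrary to Lemma~\ref{lma:coloring}. Hence $r\leq2h+2=4m(p-1)+2$.
\end{IEEEproof}

\subsection{The General Case}\label{sect:general}
Without linearity, we construct more than $Q$ words that are pairwise tied.

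A \textit{token} is a pair $(u,a)$ with $u\in[r]$ and $a\in\Sigma\setminus\{0\}$. We call $u$ its \textit{position}. For $u\in T$, let $e_T(u,a)$ be the value of $e_T$ when the argument $u$ equals $a$ and the other two equal $0$.

\begin{definition}[Token Graph]\label{def:token}
The multigraph $\Gamma$ has the tokens as vertices. For distinct $u,v,w\in[r]$, it has an edge with \textit{label} $w$ between $(u,a)$ and $(v,b)$ whenever
\[
e_{\{u,v,w\}}(u,a)=e_{\{u,v,w\}}(v,b).
\]
A subgraph is \textit{rainbow} if its tokens have distinct positions and none of these positions is the label of one of its edges.
\end{definition}

For each $T$ and each symbol $c\neq e_T(0,0,0)$, exactly one token at each position of $T$ gives $e_T$ the value $c$. These three tokens form a triangle, and such triangles partition the edges of $\Gamma$. A token at position $u$ lies in one triangle for each pair $\{v,w\}\subseteq[r]\setminus\{u\}$. Its edges correspond to the ordered pairs $(v,w)$, where $v$ is the position of the other end and $w$ is the label. Thus $\Gamma$ is regular of degree
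\[
d=(r-1)(r-2).
\]

\begin{proposition}\label{prop:subdivision}
Let $\lambda=\log(2rQ)$, and suppose that $r\geq2^{38}\lambda^6$ and $2\leq k\leq\lambda$. Then there are tokens $\alpha_1,\dots,\alpha_k$ and, for all $i<j$ and $\pi\in\{0,1\}$, a path $P_{ij}^\pi$ from $\alpha_i$ to $\alpha_j$ whose length is congruent to $\pi$ modulo $2$, with the following properties. The interiors of the paths are pairwise disjoint and avoid $\alpha_1,\dots,\alpha_k$, and the union of the paths is rainbow.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, 1)]
Suppose that $r\geq2^{38}\lambda^6$. Apply Proposition~\ref{prop:subdivision} with $k=\lfloor\log Q\rfloor+1$. Let $B_i$ be the tree consisting of $\alpha_i$ and the paths $P_{ij}^\pi$, for $j>i$ and $\pi\in\{0,1\}$, with their last tokens removed. The trees $B_1,\dots,B_k$ are disjoint. The \textit{depth} of a token in $B_i$ is its distance from $\alpha_i$ in $B_i$.

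For $\omega\in\{0,1\}^k$, call a token of $B_i$ \textit{active} if its depth is congruent to $\omega_i$ modulo $2$. Define $x^\omega\in\Sigma^r$ by putting $x^\omega_u=a$ for each active token $(u,a)$, and $0$ at all other positions. This is well defined because the positions are distinct.

Let $\omega\neq\omega'$ and $I=\{i:\omega_i\neq\omega'_i\}$. Each token of a tree $B_i$ with $i\in I$ is active for exactly one of $\omega$ and $\omega'$. The words $x^\omega$ and $x^{\omega'}$ differ exactly at the positions of these tokens. We show that they are tied.

Consider an edge of one of the paths, with label $w$, whose end $(u,a)$ is active only for $\omega$ and whose end $(v,b)$ is active only for $\omega'$. Both words vanish at $w$, by the rainbow property. For $T=\{u,v,w\}$ we therefore have
\[
e_T(x^\omega)=e_T(u,a)=e_T(v,b)=e_T(x^{\omega'}).
\]
So $\{u,v\}$ is a tie. This applies to every edge of $B_i$ for $i\in I$, because adjacent tokens have depths of opposite parity.

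Now let $i<j$ belong to $I$, and take $\pi\equiv\omega_i+\omega_j\pmod2$. The last edge of $P_{ij}^\pi$ joins $\alpha_j$ to a token of $B_i$ whose depth is congruent to $\pi-1$. That token is active for $\omega$ if and only if $\omega_j=1$, whereas $\alpha_j$ is active for $\omega$ if and only if $\omega_j=0$. So this edge also gives a tie, and the ties form a connected graph.

The $2^k>Q$ words $x^\omega$ are thus pairwise tied, which contradicts Lemma~\ref{lma:coloring}. Hence $r<2^{38}\lambda^6$. The claim follows from $2^{38/6}<81$.
\end{IEEEproof}

\section{Alphabet Size of Secure Network Coding}\label{sect:secrecy}
This section gives a network on which every optimal secure code contains a ternary system with a transversal.

\subsection{Wiretap Network Model}
We use the model of \cite{Cai2011}. A network is a directed acyclic graph with one source and a set of sinks, and each link carries one symbol of $\Sigma$. The source maps a uniform message $S$ and a private random key to the symbols on its outgoing links. Every other node computes each outgoing symbol as a function of its incoming symbols. A code that uses the network several times is a code over a power of the alphabet, so it is included.

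\begin{definition}[Optimal Secure Code]\label{def:optimal}
On a network with min-cut $n$ to each sink, a code is an \textit{optimal $\mu$-secure code} if $S$ takes $Q^{n-\mu}$ values, every sink can determine $S$, and the symbols on any $\mu$ links are jointly independent of $S$. It is \textit{linear} if $\Sigma=\F_p^m$, the message and the key are independent and uniform in vector spaces over $\F_p$, and all encoding maps are linear.
\end{definition}

\begin{lemma}\label{lma:uniform}
In an optimal $\mu$-secure code, let $Y=(Y_1,\dots,Y_n)$ be the symbols on $n$ links that together determine $S$. Then $Y$ is uniform on $\Sigma^n$.
\end{lemma}
\begin{IEEEproof}
Measure entropy in base $Q$. For $A\subseteq[n]$ with $|A|=\mu$, secrecy and decodability give
\[
n-\mu=H(S|Y_A)\leq H(Y_{[n]\setminus A}|Y_A)\leq n-\mu.
\]
So $Y_{[n]\setminus A}$ is uniform given $Y_A$. Since $\mu<n$, each index lies outside some such $A$. Hence each $Y_i$ is uniform given all the other symbols, and the chain rule gives $H(Y)=n$.
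\end{IEEEproof}

\subsection{Description of the Network}
Let $n>\mu\geq3$. The network $\mathcal N(n,\mu)$ is built as follows.
\begin{itemize}
\item The source has a link to each of $n$ relays $\nd r_1,\dots,\nd r_n$. We denote the symbols on these links by $X=(X_1,\dots,X_n)$.
\item For each three-element set $T\subseteq[\mu]$, a node $\nd a_T$ has links from the relays $\nd r_i$ with $i\in T$. Its only outgoing link leads to a node $\nd b_T$.
\item For each such $T$ and each $u\in T$, a sink $\nd t_{T,u}$ has links from $\nd b_T$ and from the relays $\nd r_i$ with $i\neq u$.
\end{itemize}
The sink $\nd t_{T,u}$ is reached by one path through $\nd r_u,\nd a_T,\nd b_T$ and by one path through each other relay. So its min-cut is $n$. The number of links is $n+(3n+4)\binom\mu3\leq n\mu^3$.

\subsection{Analysis of the Network}

\begin{theorem}\label{thm:secrecy}
Let $n>\mu\geq3$. The following hold on $\mathcal N(n,\mu)$.
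\begin{enumerate}
\item Every optimal $\mu$-secure code has alphabet size
\[
Q>\frac{1}{2\mu}\,2^{\mu^{1/6}/81}.
\]
\item Every linear optimal $\mu$-secure code with $\Sigma=\F_p^m$ has $m\geq(\mu-2)/(4(p-1))$.
\item There is a linear optimal $\mu$-secure code with $\Sigma=\F_2^n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Fix an optimal $\mu$-secure code. Every symbol in the network is a function of $X$, so $X$ determines $S$. By Lemma~\ref{lma:uniform}, $X$ is uniform on $\Sigma^n$.

The symbol on the link from $\nd a_T$ to $\nd b_T$ is a function $e_T(X)$ of the three symbols $X_i$ with $i\in T$. For $u\in T$, this symbol and the $X_i$ with $i\neq u$ determine everything that $\nd t_{T,u}$ receives, and hence determine $S$. By Lemma~\ref{lma:uniform}, these $n$ symbols are uniform. So the map
\[
x\mapsto\bigl((x_i)_{i\neq u},\,e_T(x)\bigr)
\]
is a bijection of $\Sigma^n$, and $e_T$ is a bijection in the argument $u$. Thus the maps $e_T$ form a ternary system on $[\mu]$.

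Fix a message $s$, taking $s=0$ in the linear case. Let $\k$ be the set of values of $X$ that encode $s$. Since $X$ and $S$ are uniform, $|\k|=Q^\mu$. In the linear case $\k$ is a subspace and the maps $e_T$ are linear.

Every probe is the symbol on some link. A set of $\mu$ independent probes takes each value in $\Sigma^\mu$ with positive probability. By secrecy, it still does so given $S=s$. It therefore maps $\k$ onto $\Sigma^\mu$, and so is injective on $\k$. Hence $\k$ is a transversal of dimension $\mu$. Statements 1) and 2) follow from Theorem~\ref{thm:main} with $r=\kappa=\mu$.

For 3), let every intermediate node send the sum of its inputs. Each sink then has an invertible transfer matrix over $\F_2$. At the source, use the nested coset coding scheme with $\c_1=\F_{2^n}^n$ and an $[n,\mu]$ Gabidulin code $\c_2$. It carries $n-\mu$ symbols, and any $\mu$ binary linear combinations of the transmitted packets are independent of the message \cite{Silva2011}, \cite[Sec.~V-A]{KMU2015}.
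\end{IEEEproof}

On $\mathcal N(2\mu,\mu)$, for instance, the shortest packets of an optimal $\F_2$-linear code have between $(\mu-2)/4$ and $2\mu$ bits. The upper value is attained by a universal scheme. So redesigning the whole network saves at most a constant factor.

\begin{remark}\label{rem:gap}
The theorem concerns codes of exactly optimal rate, and some such hypothesis is necessary by \cite{Feldman2004}. On $\mathcal N(n,\mu)$ the contrast is sharp. Let $n\geq\mu+2$, and let the nodes $\nd a_T$ send constants. Each sink still receives $n-1$ of the symbols $X_i$. Nested Reed--Solomon codes of dimensions $n-1$ and $\mu$ then carry $n-\mu-1$ symbols securely over any field with at least $n$ elements. It is the last symbol of the secrecy capacity that requires a superpolynomial alphabet.
\end{remark}

\section{Alphabet Size of Network Error Correction}\label{sect:errors}
For linear codes, Theorem~\ref{thm:main} also applies to error correction, by passing to the dual code.

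\subsection{Network Model with Errors}
The source now sends a word from a subspace $\c\subseteq\Sigma^n$ on its $n$ outgoing links, where $\Sigma=\F_p^m$. All nodes apply linear maps, and an adversary adds arbitrary symbols on at most $t$ links. The code corrects these errors if and only if the following holds at every sink: the word received from a nonzero codeword is never equal to the effect of an error pattern on at most $2t$ links. We call such a code \textit{optimal} if $|\c|=Q^{n-2t}$.

\subsection{Description of the Network}
Let $t\geq9$, $n>2t$ and $r=\lfloor\sqrt t\rfloor$. Assign to each three-element set $T\subseteq[r]$ an index $i(T)\in\{r+1,\dots,2t\}$, so that distinct sets that intersect receive distinct indices. A greedy choice works, since each set meets fewer than $3r^2/2\leq2t-r$ others. The network $\mathcal N'(n,t)$ is built as follows.
\begin{itemize}
\item The source has a link to each of $n$ relays $\nd r_1,\dots,\nd r_n$.
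\item For each $T$, a link $f_T$ leads from $\nd r_{i(T)}$ to a node $\nd a_T$.
\item For each $u\in[r]$, a node $\nd c_u$ has links from $\nd r_u$ and from all $\nd a_T$ with $u\in T$. Its only outgoing link leads to a node $\nd d_u$ and carries a symbol $y_u$.
\item A sink $\nd t_0$ has links from $\nd d_1,\dots,\nd d_r,\nd r_{r+1},\dots,\nd r_n$, numbered in this order.
\item For each $T$ and $u\in T$, a sink $\nd t_{T,u}$ has links from $\nd d_u$ and from the relays $\nd r_i$ with $i\neq i(T)$.
\end{itemize}
Every sink has min-cut $n$, and there are $O(nt^{3/2})$ links.

\subsection{Analysis of the Network}

\begin{theorem}\label{thm:errors}
Every optimal linear $t$-error-correcting code on $\mathcal N'(n,t)$ with $\Sigma=\F_p^m$ satisfies
\[
\log(2rQ)>\frac{r^{1/6}}{81}\quad\text{and}\quad m\geq\frac{r-2}{4(p-1)},
\]
where $r=\lfloor\sqrt t\rfloor$. Such a code exists with $\Sigma=\F_2^n$.
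\end{theorem}
\begin{IEEEproof}
We first show that the transfer map $F:\Sigma^n\to\Sigma^n$ from the source links to any sink is invertible. Errors on the source links show that $\c$ has minimum Hamming distance greater than $2t$. So $\c$ projects bijectively onto any $n-2t$ coordinates. Suppose that $Fx=0$ with $x\neq0$. Choose $n-2t$ coordinates that include a nonzero coordinate of $x$, and let $c\in\c$ agree with $x$ on them. Then $c\neq0$, the word $c-x$ has weight at most $2t$, and $Fc=F(c-x)$. This contradicts error correction.

Apply this at $\nd t_{T,u}$ to words supported on the coordinate $i(T)$. The only path from $\nd r_{i(T)}$ to that sink passes through $f_T$ and $\nd c_u$. Hence the map from the symbol on $f_T$ to $y_u$ is invertible. Next apply it at $\nd t_0$ to words supported on a coordinate $u\in[r]$. It follows that the map from $y_u$ to the $u$-th symbol received by $\nd t_0$ is invertible.

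An error $z$ on a link $f$ adds $G_fz$ to the word received by $\nd t_0$, for a linear map $G_f:\Sigma\to\Sigma^n$. Consider the transposes $G_f^{\rm T}$ with respect to the standard inner product over $\F_p$. For the $i$-th incoming link of $\nd t_0$, the transpose is the $i$-th coordinate map. For $f_T$, it is a linear map $e_T$ that depends only on the coordinates in $T$, and by the previous paragraph it is a bijection in each of them. So the maps $e_T$ form a linear ternary system on $[r]$, and every probe is the transpose attached to a link.

Let $\c'$ be the set of words received by $\nd t_0$ without errors, and let $\k=\c'^\perp$. Then $|\k|=Q^{2t}$. Take $2t$ links whose probes are independent. The effects of errors on these links form a subspace $Z$ of size $Q^{2t}$. Error correction gives $Z\cap\c'=\{0\}$, so $Z+\c'=\Sigma^n$ and $Z^\perp\cap\k=\{0\}$. Since $Z^\perp$ is the common kernel of the $2t$ probes, they are jointly injective on $\k$. Thus $\k$ is a transversal of dimension $2t$, and Theorem~\ref{thm:main} gives both bounds.

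For existence, let every intermediate node send the sum of its inputs, which gives each sink an invertible transfer matrix over $\F_2$. An $[n,n-2t]$ Gabidulin code over $\F_{2^n}$ then corrects $t$ errors \cite{Silva2011}, \cite[Sec.~V-A]{KMU2015}.
\end{IEEEproof}

\section{Conclusion}\label{sect:conc}
We have shown that optimal secure multicast can require an alphabet of superpolynomial size, whatever operations the nodes perform. For linear codes in characteristic two the requirement is exponential in $\mu$, and for $n=O(\mu)$ the universal rank-metric scheme matches it on our network up to a constant factor in the packet length. Linear codes meeting the network Singleton bound also need superpolynomial alphabets.

Three questions remain open. The first is whether $\Omega(\mu)$ bits are necessary for nonlinear codes, or for linear codes in large characteristic. The second is whether Theorem~\ref{thm:errors} extends to nonlinear codes. The third is how the worst-case packet length decreases when a given number of symbols of the capacity is sacrificed.

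\appendix[Proof of Proposition~\ref{prop:subdivision}]
Put
\[
\phi=\frac1{24\lambda},\qquad \ell=\lceil32\lambda/\phi^2\rceil.
\]
We have $\lambda>3$ and $576\lambda^3\leq\ell\leq2^{15}\lambda^3$. The hypothesis $r\geq2^{38}\lambda^6$ therefore gives
\begin{equation}
r-1>144\,\ell^2.\label{eq:large}
\end{equation}

To control the parity of path lengths, we work in the double cover $\widetilde\Gamma$. Its vertices, called \textit{states}, are the pairs $(\beta,\epsilon)$ of a token $\beta$ and a bit $\epsilon$. Each edge $\beta\beta'$ of $\Gamma$ gives two edges, joining $(\beta,\epsilon)$ to $(\beta',1-\epsilon)$ for $\epsilon\in\{0,1\}$. Positions and labels are inherited from $\Gamma$. The graph $\widetilde\Gamma$ is $d$-regular and has $N=2r(Q-1)\leq2^\lambda$ states. Each triangle in the partition of Section~\ref{sect:general} lifts to a hexagon through both copies of its three tokens. These $dN/12$ hexagons partition the edges of $\widetilde\Gamma$.

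\subsection{Choice of the Endpoints}

\begin{lemma}\label{lma:piece}
There are a set $U$ of states and tokens $\alpha_1,\dots,\alpha_k$ with distinct positions such that:
\begin{enumerate}
\item both copies of each $\alpha_i$ lie in $U$;
\item every $A\subseteq U$ with $|A|\leq|U|/2$ sends at least $\phi d|A|$ edges to $U\setminus A$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Start with all states in one part. Whenever a part $U$ has a subset $A$ violating 2), split it into $A$ and $U\setminus A$, and charge the edges cut to the states of $A$. Each of these states is charged less than $\phi d$, and the size of its part at least halves. So a state is charged at most $\log N\leq\lambda$ times. When the process stops, every part satisfies 2), and at most $\phi dN\lambda=dN/24$ edges have been cut.

At least half of the hexagons therefore have no edge cut. Call the corresponding triangles \textit{intact}. Each token lies in $d/2$ triangles, so some token $\alpha$ lies in at least $d/4$ intact ones. Their hexagons all contain both copies of $\alpha$, so they lie in a single part $U$.

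These triangles use distinct pairs of positions besides that of $\alpha$. If the pairs cover $h$ positions, then $\binom h2\geq d/4$, and so $h\geq(r-2)/2\geq k$. Choose $\alpha_1,\dots,\alpha_k$ with distinct positions from these triangles.
\end{IEEEproof}

\subsection{Construction of One Path}

\begin{lemma}\label{lma:link}
Let $W\subseteq[r]$ satisfy $|W|\leq\phi(r-1)/4$. Let $y,y'\in U$ have distinct positions $u,u'\in W$. Then there is a path from $y$ to $y'$, of length at most $3\ell$, whose labels and interior positions are all distinct and lie outside $W$.
\end{lemma}
\begin{IEEEproof}
Let $U'$ consist of $y$, $y'$ and the states of $U$ whose positions lie outside $W$. Let $H$ be the graph on $U'$ formed by the edges with labels outside $W$. At each state, at most $2|W|(r-2)\leq\phi d/2$ of the $d$ edges have their label or the position of their other end in $W$. By Lemma~\ref{lma:piece}, every $A\subseteq U'$ with $|A|\leq|U'|/2$ therefore sends at least $\phi d|A|/2$ edges of $H$ to $U'\setminus A$.

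Consider the following random walk on $U'$. With probability $1/2$ it stays. Otherwise it picks one of the $d$ edges of $\widetilde\Gamma$ at its state uniformly, crosses it if it belongs to $H$, and stays if not. Its transition matrix $P$ satisfies Lemma~\ref{lma:mixing} with $\Phi=\phi/4$. For $j\geq\ell$ we have
\[
(1-\phi^2/32)^j\leq e^{-\lambda}\leq\frac1{2N},
\]
and hence, for all $z,z'\in U'$,
\begin{equation}
\frac1{2|U'|}\leq P^j(z,z')\leq\frac3{2|U'|}.\label{eq:flat}
\end{equation}

The \textit{record} of a walk lists, for each edge crossed, its label and the position of the state entered. Run the walk for $3\ell$ steps from $y$, conditioned on ending at $y'$. Let $R_1$ and $R_2$ be the records of its first $\ell$ and first $2\ell$ steps. Define $R'_1$ and $R'_2$ in the same way for the reversed walk, which starts at $y'$. We exclude three events:
\begin{itemize}
\item[(a)] $R_2$ has a repeated entry or contains $u$ or $u'$;
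\item[(b)] $R'_2$ has a repeated entry or contains $u$ or $u'$;
\item[(c)] $R_1$ and $R'_1$ have a common entry.
\end{itemize}

Each event is determined by the steps outside one block of $\ell$ consecutive steps. Summing over the steps in that block produces a factor $P^\ell(z,z')/P^{3\ell}(y,y')$, which is at most $3$ by \eqref{eq:flat}. Also, a walk and its reverse have the same probability. So the probability of each event is at most three times its probability for unconditioned walks. These are a walk from $y$ in (a), a walk from $y'$ in (b), and two independent such walks in (c).

In an unconditioned walk, picking an edge means picking a uniform ordered pair $(v,w)$ of distinct positions other than the current one. This pair meets a given set of at most $4\ell$ positions with probability at most $8\ell/(r-1)$. In (a) and (b), reveal the $2\ell$ steps in order. At each step the set to be avoided consists of $u$, $u'$ and the earlier entries, and has size at most $4\ell$. In (c), reveal one walk completely and then the $\ell$ steps of the other. Each unconditioned probability is thus at most $16\ell^2/(r-1)$. By \eqref{eq:large}, the conditioned probability that (a), (b) or (c) occurs is at most
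\[
\frac{144\,\ell^2}{r-1}<1.
\]

Take an outcome avoiding all three events, and delete the steps at which the walk stays. Call the labels and interior positions along the resulting walk its \textit{items}. Every item is recorded in $R_2$ or $R'_2$, so none equals $u$ or $u'$. By the definition of $H$, none lies in $W$.

An item not recorded in $R'_2$ is recorded in $R_1$, and an item not recorded in $R_2$ is recorded in $R'_1$. Hence two items are either both recorded in $R_2$, or both recorded in $R'_2$, or one is recorded in $R_1$ and the other in $R'_1$. In each case they are distinct. The walk is therefore the required path.
\end{IEEEproof}

\subsection{Construction of All Paths}
Take $U$ and $\alpha_1,\dots,\alpha_k$ from Lemma~\ref{lma:piece}. We construct the $k(k-1)$ paths one at a time. At each stage, let $W$ consist of the positions of $\alpha_1,\dots,\alpha_k$ and all labels and positions used so far. Each path adds at most $6\ell$ elements to $W$. Using $k\leq\lambda$, $\ell\geq576\lambda^3$ and \eqref{eq:large}, we always have
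\[
|W|\leq6\ell\lambda^2\leq\frac{\ell^2}{96\lambda}\leq\frac{\phi(r-1)}4.
\]
So Lemma~\ref{lma:link} applies with $y=(\alpha_i,0)$ and $y'=(\alpha_j,\pi)$. Let $P_{ij}^\pi$ be the projection to $\Gamma$ of the path it gives. Every edge of $\widetilde\Gamma$ changes the bit, so the length of $P_{ij}^\pi$ is congruent to $\pi$ modulo $2$. Its labels and interior positions are distinct and have not been used before. Hence the interiors of the paths are pairwise disjoint and avoid $\alpha_1,\dots,\alpha_k$, and the union of the paths is rainbow.
\hfill\IEEEQED

\end{document}
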